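\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\newcommand\EST{\mathbb E_{\mathrm{ST}}}
\newcommand\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Non-real Zeroes of Half-integral Weight Hecke Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The half-integral weight analogue of the Ghosh--Sarnak conjecture, proposed by J\"a\"asaari, predicts that near the cusp at infinity almost all zeroes of a Hecke cusp form in the Kohnen plus space lie on the lines $\Re z=0$ and $\Re z=-1/2$. We disprove it. Almost every such form of weight $k+1/2$ has asymptotically $k/4\pi Y$ zeroes above height $Y$, and asymptotically at least half of these are at distance $1/8$ or more from both lines. We propose that the zeroes gather instead on the six lines $\Re z\in\frac16\mathbb Z/\mathbb Z$, and we prove that for almost all forms each of the six receives a positive proportion. These results are unconditional.
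\end{abstract}

\maketitle

\section{Introduction}

\noindent By the theorems of Rudnick \cite{Ru} and of Holowinsky and Soundararajan \cite{HS}, the zeroes of level one Hecke cusp forms equidistribute as the weight $k$ grows. Ghosh and Sarnak \cite{GS} found a different behaviour high in the cusp. They conjectured that above a height $Y$, with $\sqrt{k\log k}\ll Y=o(k)$, almost all zeroes lie on the two lines
\[\delta_1=\{\Re z=-1/2\},\qquad \delta_2=\{\Re z=0\}.\]
Such zeroes are called \emph{real}. After work of Matom\"aki \cite{Ma}, it was shown by Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} that for almost all forms each line carries a positive proportion of the zeroes.

In half-integral weight, equidistribution was proved by Lester and Radziwi\l\l\ \cite{LR1} under the Generalised Riemann Hypothesis. J\"a\"asaari \cite{J1} took up the question near the cusp, for Hecke eigenforms in the Kohnen plus space $S^+_{k+1/2}(4)$. He put forward the conjecture that here too almost all of the zeroes are real, with $50\%$ on each line.

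To describe what is known, let $B^+_{k+1/2}$ be a Hecke eigenbasis with real Fourier coefficients, and put
\[\mathcal S_K=\bigcup_{K\le k\le 2K}B^+_{k+1/2},\qquad \mathcal F_Y=\{z:\ -1/2\le \Re z<1/2,\ \Im z\ge Y\}.\]
Let $\sqrt{K\log K}\le Y\le K^{1-\delta}$. In \cite{J1} it is shown that a proportion $\gg(\log K)^{-3/2-\eps}$ of the forms in $\mathcal S_K$ have $\gg (K/Y)(\log K)^{-23/2}$ zeroes on each $\delta_j\cap\mathcal F_Y$. The sequel \cite{J2} removes both logarithms.

We show that the conjecture is false, and that it fails for almost every form. Zeroes are always counted with multiplicity. Let $N_g(Y)$ be the number of zeroes of $g$ in $\mathcal F_Y$. Let $N_g^*(Y)$ be the number of those with
\[1/8\le|\Re z|\le 3/8,\]
where a zero with $|\Re z|\in\{1/8,3/8\}$ is given weight $1/2$. None of the zeroes counted by $N_g^*$ is real.

\begin{theorem}\label{T1}
For each $\eps>0$ there is a constant $C$ such that, for $K$ large, all but at most $\eps\#\mathcal S_K$ of the forms $g\in\mathcal S_K$ satisfy
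\[\Big|N_g(Y)-\frac{k}{4\pi Y}\Big|\le\eps\frac kY\quad\text{and}\quad\Big|N^*_g(Y)-\frac{k}{8\pi Y}\Big|\le\eps\frac kY\qquad\text{for all }C\le Y\le k/C.\]
In particular, the proportion of their zeroes in $\mathcal F_Y$ that are real is at most $1/2+O(\eps)$.
\end{theorem}

The ratio $1/2$ holds without any exceptional forms, and it does not depend on the Hecke operators.

\begin{theorem}\label{T2}
Let $0<\eps<1$, and let $g\in S^+_{k+1/2}(4)$ be any non-zero form with real Fourier coefficients. Then
\[|N_g^*(Y)-\tfrac12N_g(Y)|\le\eps N_g(Y)+O(1)\]
for all $Y\ge1$ outside a set of Lebesgue measure $O(\eps^{-1}(\log k)^2)$. The implied constants are absolute.
\end{theorem}

It remains to find the non-real zeroes. We conjecture that for a typical form, in the range of Ghosh and Sarnak, each of $\delta_1$ and $\delta_2$ carries $1/4$ of the zeroes, and that $1/8$ of them approach each of the four lines $\Re z=\pm1/6,\pm1/3$. The next theorem proves this up to constant factors.

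\begin{theorem}\label{T3}
For each $\eps>0$ there is $c>0$ with the following property. Let $K$ be large and $\sqrt{K\log K}\le Y\le cK$. Then all but at most $\eps\#\mathcal S_K$ of the forms $g\in\mathcal S_K$ have, for every $\alpha\in\{-\frac12,0,\pm\frac16,\pm\frac13\}$, at least $cK/Y$ zeroes $z\in\mathcal F_Y$ with
\[|\Re z-\alpha|\le e^{-Y^2/K}.\]
For $\alpha\in\{-\frac12,0\}$ these zeroes may be taken to lie on the line $\Re z=\alpha$.
\end{theorem}

The cases $\alpha\in\{-\frac12,0\}$ contain the main theorem of \cite{J2}, but our interest is in the other four. We do not prove the corrected conjecture in its asymptotic form. Section 2.1 explains what is missing.

\section{The Strategy}

\noindent Put $\kappa=k-1/2$ and $\tau=(-1)^k$. A form in the plus space has an expansion
\[g(z)=\sum_{n\ge1}a(n)e(nz),\qquad a(n)=c_g(n)n^{\kappa/2},\]
supported on the \emph{admissible} $n$, namely those with $\tau n\equiv0,1\pmod 4$. The conjecture fails because of the missing coefficients. They force the argument of $g$ to vary by the same amount, up to $O(1)$, along the two lines $\Re z=1/8$ and $\Re z=3/8$. Classical results of this kind confine the zeroes of a trinomial to sectors; see \cite{Me} for their history. In our setting the outcome is as follows.

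\begin{prop}\label{strip}
There is an absolute constant $Y_0\ge1$ such that, for $g$ as in Theorem \ref{T2}, we have $N_g(Y_0)\le k$, and for $Y\ge Y_0+1$,
\[N_g^*(Y)=\tfrac12N_g(Y)+O(E_g(Y)),\qquad E_g(Y):=1+ke^{-2\pi Y}+\sum_\rho e^{-2\pi|Y-\Im\rho|}.\]
Here $\rho$ runs over the zeroes of $g$ in $\mathcal F_{Y_0}$.
\end{prop}

When $g$ is a Hecke eigenform we write $f$ for its Shimura lift. By the formula of Kohnen and Zagier \cite{KZ} we may, and always do, scale $g$ by a real constant so that
\begin{equation}\label{KZ}
c_g(|d|)^2=L(1/2,f\otimes\chi_d)
\end{equation}
for all fundamental discriminants $d$ of sign $\tau$. Ghosh and Sarnak observed that high in the cusp only one or two terms of the Fourier series matter. Here consecutive admissible integers differ alternately by $1$ and by $3$, and a gap of $3$ produces three zeroes, only one of which is real.

\begin{prop}\label{local}
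There is an absolute constant $C_0$ with the following property. Let $g\in B^+_{k+1/2}$, and let $n$ and $n'=n+r$ be consecutive admissible integers with $C_0\le n\le C_0^{-1}\sqrt{k/\log k}$. Put
\[T=\frac\kappa{n^2},\qquad y_n=\frac{\kappa}{4\pi r}\log\frac{n'}n,\]
and suppose that $|c_g(n)|,|c_g(n')|\ge e^{-T/100}$. Then $g$ has exactly $r$ zeroes modulo $1$ in the band $2\pi|\Im z-y_n|\le T/20$. Their real parts are within $e^{-T/5}$ of the $r$ solutions $x$ modulo $1$ of
\[e(rx)=-\operatorname{sgn}\big(c_g(n)c_g(n')\big).\]
The zero belonging to $x\in\{-\frac12,0\}$ is real. Bands belonging to different $n$ are disjoint.
\end{prop}

For Theorem \ref{T3} we therefore need many $n$ for which $c_g(n)$ and $c_g(n+3)$ are both not too small and have a prescribed relative sign. This is a problem of simultaneous non-vanishing. The usual approach, as in \cite{KMV}, would call for a fourth moment of twisted central values, here with twists of conductor almost $\sqrt K$.

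We avoid the fourth moment. If $c_g(|d|)$ is not small, then usually neither is $c_g(p^2|d|)$. So one good discriminant $d$ may be paired with any of the discriminants $p^2d+3$, as $p$ runs over a large fixed set of primes. Second moments suffice to show that among so many partners both signs nearly always occur. The use of dilations to produce neighbouring integers is in the spirit of Hildebrand \cite{Hi}. Signs are detected by comparing a sum with the sum of the absolute values of its terms, as in \cite{LR2,J1,J2}.

To state the moment estimates, fix $\tau\in\{\pm1\}$ and a smooth function $h\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Give each form $g\in B^+_{k+1/2}$ with $(-1)^k=\tau$ a probability proportional to
\[h(k/K)\,\omega_f,\qquad \omega_f=\frac{2\pi^2}{(2k-1)L(1,\operatorname{sym}^2f)}.\]
We write $\mathbb P$ and $\E$ for the resulting probability and expectation.

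The mollifier must be non-negative. Euler products are used for this in \cite{LR2,J2}. We use a square instead, following Selberg \cite{Se}. Fix an even smooth $\phi\ge0$ supported in $[-1,1]$, with $\phi(0)>0$ and $\int\phi=1$. Put $R=K^{1/100}$, write $L(s,f)^{-1/4}=\sum_\ell b_f(\ell)\ell^{-s}$, and define
\[P(x)=\frac1{\Gamma(3/32)}\int_0^\infty\phi(x+y)y^{-29/32}\,dy,\qquad M_d=\sum_{\ell\le R}\frac{b_f(\ell)\chi_d(\ell)}{\sqrt\ell}P\Big(\frac{\log\ell}{\log R}\Big),\qquad Z_d=c_g(|d|)M_d^2.\]
Deligne's bound gives $|b_f(\ell)|\le1$, so that
\begin{equation}\label{Msize}
0\le M_d^2\ll R.
\end{equation}
We call a primitive character $\psi$ \emph{regular} if
\[\Big|\sum_{p\le x}\psi(p)\log p\Big|\le \frac x{\sqrt{\log K}}\qquad\text{for }\exp(\sqrt{\log K})\le x\le K^{\log\log K}.\]
A pair $d\ne d'$ is regular if the primitive character inducing $\chi_d\chi_{d'}$ is regular.

\begin{prop}\label{moments}
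There is a constant $\mathfrak m>0$ such that, as $K\to\infty$, uniformly for distinct fundamental discriminants $d,d'$ with $0<\tau d,\tau d'\le\sqrt K$,
\[\E Z_d^2=\mathfrak m+o(1),\qquad \E Z_d^4\ll1,\qquad \E Z_dZ_{d'}=o(1).\]
If the pair $d,d'$ is regular, then also $\E Z_d^2Z_{d'}^2=\mathfrak m^2+o(1)$.
\end{prop}

Let $\mathcal D$ be a set of $J$ such discriminants containing at most $\varrho J^2$ irregular pairs. For those pairs the Cauchy--Schwarz inequality gives $\E Z_d^2Z_{d'}^2\ll1$. Hence, by Chebyshev's inequality,
\begin{equation}\label{cheb}
\mathbb P\Big(\sum_{d\in\mathcal D}Z_d^2<\frac{\mathfrak mJ}2\Big)\ll\frac1J+\varrho+o(1).
\end{equation}

\subsection{Possible extensions} The upper bound $1/2$ for the proportion of real zeroes is attained under a weak lower bound for the coefficients.

\begin{cor}\label{cond}
Let $C_0\sqrt{k\log k}\le Y=o(k)$ and $g\in B^+_{k+1/2}$. Suppose that $|c_g(n)|\ge\exp(-k/200n^2)$ for all but $o(k/Y)$ of the admissible $n\le k/Y$. Then a proportion $1/2+o(1)$ of the zeroes of $g$ in $\mathcal F_Y$ are real, and a proportion $1/2+o(1)$ lie within $o(1)$ of the lines $\Re z=\pm1/6,\pm1/3$.
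\end{cor}

We cannot verify this hypothesis for almost all forms. Building on the work of Jin \cite{Ji}, Xue \cite{Xu} has shown that $c_g(|d|)=0$ for only $O(\sqrt{k|d|})$ forms of each weight. That method is $2$-adic and gives no lower bound of the required size, while the mollifier of Iwaniec and Sarnak \cite{IS} gives one for only half of the forms. The proportions $1/4$ and $1/8$ would in addition require the relative signs of consecutive coefficients to be equidistributed.

\subsection{Organisation of the article} Sections 3 and 4 contain notation and standard tools. Section 5 proves Proposition \ref{strip} and Theorem \ref{T2}. Section 6 proves Proposition \ref{local} and Corollary \ref{cond}. The moments are computed in Section 7, and Theorems \ref{T1} and \ref{T3} are deduced in Sections 8 and 9.

\section{Notations}

\noindent We write $e(z)=e^{2\pi iz}$, $z=x+iy$ and $q=e(z)$. The Kronecker symbol of a fundamental discriminant $d$ is $\chi_d$. The normalised Hecke eigenbasis of level one and weight $2k$ is $\mathcal B_k$, and the eigenvalues are scaled so that $|\lambda_f(p)|\le2$. A quantity is \emph{negligible} if it is $O_B(K^{-B})$ for every $B$. Implied constants may depend on $h$ and $\phi$, and any other dependence is indicated.

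\section{Preliminaries}

\subsection{Half-integral weight forms} Let $\theta=\sum_{n\in\mathbb Z}q^{n^2}$ and $F=\sum_{n\text{ odd}}\sigma_1(n)q^n$. The modular forms of weight $k+1/2$ on $\Gamma_0(4)$ are spanned by the products $\theta^{2k+1-4j}F^j$ with $0\le4j\le2k+1$; see \cite[Chapter IV, \S1]{Kb}.

The Shimura lift is a bijection from $B^+_{k+1/2}$ to $\mathcal B_k$. For a fundamental discriminant $d$ of sign $\tau$ we have \cite[(2)]{KZ}
\begin{equation}\label{hecke}
c_g(|d|m^2)=c_g(|d|)\sum_{r\mid m}\frac{\mu(r)\chi_d(r)}{\sqrt r}\lambda_f(m/r).
\end{equation}
Together with \eqref{KZ} and the convexity bound, this gives
\begin{equation}\label{upper}
c_g(n)\ll(kn)^{1/2}.
\end{equation}

\subsection{Tools from the theory of automorphic forms}

\begin{lemma}\label{pet}
The following hold up to negligible errors. In (i) and (ii) we assume $K/2\le k\le3K$.
\begin{enumerate}
\item[(i)] If $r\le K^{7/4}$, then $\sum_{f\in\mathcal B_k}\omega_f\lambda_f(r)=1_{r=1}$.
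\item[(ii)] If $m\ne n$ and $mn\le K^{7/4}$, then $\sum_{g\in B^+_{k+1/2}}\omega_fc_g(m)c_g(n)=0$.
\item[(iii)] If $r\le K^{7/2}$, and $w$ is smooth and supported in $[1/2,3]$ with $w^{(j)}\ll_j1$, then
\[\sum_kw(k/K)\sum_{f\in\mathcal B_k}\omega_f\lambda_f(r)=1_{r=1}\sum_kw(k/K).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Petersson's formula the sum in (i) equals
\[1_{r=1}+2\pi(-1)^k\sum_{c\ge1}\frac{S(r,1;c)}cJ_{2k-1}(4\pi\sqrt r/c).\]
By its analogue for the plus space \cite[Proposition 4]{Ko}, in the normalisation \eqref{KZ}, the sum in (ii) is $\ll\sum_c|J_\kappa(4\pi\sqrt{mn}/c)|$. The bound $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$ proves (i) and (ii). It also disposes of the terms $c>K^2$ in (iii).

For the remaining terms put $H(\ell)=w((\ell+1)/2K)$. The sum over $k$ is a linear combination of the two expressions
\[\sum_{\ell\in\mathbb Z}(\pm i)^\ell H(\ell)J_\ell(x)=\int_{\mathbb R}\widehat H(t)e^{\pm ix\cos2\pi t}\,dt,\qquad x\le4\pi K^{7/4}.\]
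We have $\widehat H(t)\ll_BK(1+K|t|)^{-B}$. For $|t|\le K^{-19/20}$ we have $xt^2\ll K^{-3/20}$, so there the exponential equals a Taylor polynomial in $t$ up to any prescribed power of $K^{-1}$. All moments of $\widehat H$ vanish, because $H$ vanishes near $0$. The integral is therefore negligible.
\end{proof}

The moment bound $\sum_{f\in\mathcal B_k}\omega_fL(1,\operatorname{sym}^2f)^2\ll1$ of \cite[Section 6]{LW} says that $\sum_f\omega_f^{-1}\ll k^2$. So by the Cauchy--Schwarz inequality every event $\mathcal A$ satisfies
\begin{equation}\label{unweight}
\#(\mathcal A\cap\mathcal S_K)\ll\mathbb P(\mathcal A)^{1/2}\,\#\mathcal S_K.
\end{equation}

\subsection{Other tools}

\begin{lemma}\label{reg}
Let $K$ be large and $Q\le K^2$. There are $O(Q^{1/4})$ irregular non-principal primitive characters of conductor at most $Q$, and there are none if $Q\le\log K$.
\end{lemma}

\begin{proof}
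The second claim follows from the Siegel--Walfisz theorem. Let $Q>\log K$ and $U=(\log K)^3$. If $L(s,\psi)$ has no zero with $\Re s\ge0.99$ and $|\Im s|\le U$, then $\psi$ is regular by the truncated explicit formula. By the zero density estimate \cite[Theorem 12.2]{Mo}, the number of other characters is $\ll(Q^2U)^{0.03}(\log QU)^{14}\ll Q^{1/4}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Proof of Proposition \ref{strip}} We first factorise $g$. Let $t=F/\theta^4=q+O(q^2)$. Then $g$ is a constant multiple of $\theta^{2k+1}\prod_j(t-w_j)$, with at most $k$ factors in the product. Choose $Y_0\ge1$ so that $t$ is holomorphic and injective on $|q|\le2e^{-2\pi Y_0}$, and work in the disc $|q|\le e^{-2\pi(Y_0+1)}$.

If $w_j=t(q_j)$ with $|q_j|\le e^{-2\pi Y_0}$, then $(t-w_j)/(q-q_j)$ has no zeroes and has uniformly bounded logarithmic derivative. For any other $w_j$ we have $|t-w_j|\gg1$, and the same is true of $t-w_j$ itself. It follows that $N_g(Y_0)\le k$, and that for $y\ge Y_0+1$,
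\begin{equation}\label{fact}
g(z)=a(m)q^me^{u(q)}\prod_\rho\big(1-e(z-\rho)\big),\qquad u(q)\ll k|q|.
\end{equation}
Here $m$ is the order of $g$ at infinity and $u$ is holomorphic.

We may assume that no zero has height $Y$, since the general case follows by taking a limit from below. Apply the argument principle to the rectangle $1/8\le x\le3/8$, $Y\le y\le Y'$, and let $Y'\to\infty$. On the vertical sides we take principal values, which gives the zeroes there weight $1/2$. The zeroes are symmetric under $z\mapsto-\bar z$, so the resulting count is $N_g^*(Y)/2$.

The top side contributes $-m/4$ in the limit. On the bottom side we use \eqref{fact} and the bound $|\arg(1-w)|\le\frac\pi2|w|$ for $|w|<1$. A factor with $\Im\rho<Y$ contributes $O(e^{-2\pi|Y-\Im\rho|})$. A factor with $\Im\rho>Y$ contributes $1/4+O(e^{-2\pi|Y-\Im\rho|})$, as is seen by writing $1-w=-w(1-1/w)$. So the horizontal sides together contribute $N_g(Y)/4+O(E_g(Y))$.

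For the vertical sides, introduce the real-valued analytic functions
\[A(y)=\sum_j(-1)^ja(4j)e^{-8\pi jy},\qquad B(y)=\sum_j(-1)^ja(4j+\tau)e^{-2\pi(4j+\tau)y}.\]
The plus space condition gives
\[g(\tfrac18+iy)=A(y)+e(\tau/8)B(y),\qquad g(\tfrac38+iy)=A(y)+e(3\tau/8)B(y).\]
Both functions vanish exactly at the common zeroes of $A$ and $B$. Near such a zero $y_0$, divide $A$ and $B$ by the largest common power of $y-y_0$. This shows that the quotient $g(\frac38+iy)/g(\frac18+iy)$ extends continuously, and that each of its values has the form
\[\frac{A+e(3\tau/8)B}{A+e(\tau/8)B},\qquad(A,B)\in\mathbb R^2\setminus\{0\}.\]
Suppose such a value equals $-v$ with $v\ge0$. Then $(1+v)A+(e(3\tau/8)+ve(\tau/8))B=0$. The imaginary part of the left side is $\tau(1+v)B/\sqrt2$, so $B=0$, and then $A=0$. This is impossible, so the quotient avoids $(-\infty,0]$. Its argument therefore changes by less than $2\pi$, and the vertical sides together contribute $O(1)$. \qed

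\subsection{Deduction of the theorem} Let $\Delta=\log k$ and $Y\ge Y_0+1+\Delta$. Then
\[E_g(Y)\ll1+N_g(Y-\Delta)-N_g(Y+\Delta).\]
The function $v(Y)=\log(1+N_g(Y))$ is non-increasing, and $0\le v\le\log(1+k)$ on $[Y_0,\infty)$. Hence the integral of $v(Y-\Delta)-v(Y+\Delta)$ over our range of $Y$ is $O((\log k)^2)$. The integrand is thus at most $\eps$ outside a set of measure $O(\eps^{-1}(\log k)^2)$. Where it is, we have $E_g(Y)\ll1+\eps N_g(Y)$. Theorem \ref{T2} follows after rescaling $\eps$. \qed

\section{Reduction to the study of Fourier coefficients}

\begin{proof}[Proof of Proposition \ref{local}]
The function $\varphi(t)=\frac\kappa2\log t-2\pi ty_n$ satisfies $\varphi(n)=\varphi(n')$ and $\varphi''(t)=-\kappa/2t^2$. For $t\in\{n-1,n'+1\}$ the error formula for linear interpolation gives
\[\varphi(t)-\varphi(n)=-\frac{(1+r)\kappa}{4\xi^2}\le-0.45\,T,\]
for some $\xi\in[n-1,n'+1]$. By concavity, $\varphi(t)-\varphi(n)\le-0.45jT$ when the integer $t\ge1$ is at distance $j\ge1$ from $[n,n']$. Replacing $y_n$ by another height in the band changes this difference by at most $(j+3)T/20\le0.2jT$.

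For $C_0$ large we have $k\le e^{T/1000}$. So by \eqref{upper}, throughout the band,
\begin{equation}\label{binom}
\frac{g(z)}{a(n)e(nz)}=1+\frac{a(n')}{a(n)}e(rz)+\mathcal R(z),\qquad \mathcal R(z)\ll ke^{T/100}\sum_{j\ge1}je^{-jT/4}.
\end{equation}
In particular $|\mathcal R(z)|\le e^{-T/5}$.

The binomial in \eqref{binom} has $r$ zeroes $z_*$ modulo $1$, and their real parts are those in the statement. Their common height satisfies
\[2\pi r|\Im z_*-y_n|=\big|\log|c_g(n')/c_g(n)|\big|\le T/40.\]
The binomial equals $1-e(r(z-z_*))$, so its modulus exceeds $e^{-T/5}$ outside the open discs of radius $e^{-T/5}$ about its zeroes. By Rouch\'e's theorem $g$ has exactly one zero in each disc, and it has no others in the band. If a disc is centred on $\delta_1$ or $\delta_2$, its zero is fixed by reflection in that line, and so is real.

Finally, for $C_0$ large, $2\pi y_n$ decreases by at least $0.9T$ from one admissible $n$ to the next. So the bands are disjoint.
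\end{proof}

\begin{proof}[Proof of Corollary \ref{cond}]
Let $X=k/4\pi Y$ and fix a small $\eta>0$. Proposition \ref{local} applies to all but $o(X)$ of the admissible $n\le2X$. Those with $n\le(1-\eta)X$ give $(1-\eta+o(1))X$ zeroes in $\mathcal F_Y$. The gaps $1$ and $3$ alternate, so asymptotically half of these zeroes are real and the rest are near the other four lines.

The proposition also applies to some $n=(1+\eta+o(1))X$. The lower edge of its band lies below $Y$, and there the term $a(n')q^{n'}$ dominates, by \eqref{binom}. Hence $N_g(Y)\le n'$ by Rouch\'e's theorem. Now let $\eta\to0$.
\end{proof}

\section{Proof of Proposition \ref{moments}}

\subsection{A random model} Let the $\lambda(p)$ be independent random variables with the Sato--Tate distribution, and write $\EST$ for expectation. Define $\lambda(n)$, $b(\ell)$ and $M_d$ by the same polynomials in the $\lambda(p)$ as before. The $\lambda(n)$ are orthonormal, and $b(p^j)$ has degree at most $j$ in $\lambda(p)$. Therefore
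\begin{equation}\label{lin}
\prod_i\lambda(n_i)\prod_jb(\ell_j)=\sum_{r\mid\prod n_i\prod\ell_j}\gamma_r\lambda(r),\qquad|\gamma_r|\le\prod_in_i.
\end{equation}
This is an identity of polynomials, and $\gamma_1$ is the expectation of the left side. For $\nu\in\{1,2\}$ put
\[\Phi_{d_1,\dots,d_\nu}(z)=\sum_{n_1,\dots,n_\nu}\EST\prod_{i=1}^\nu\frac{\lambda(n_i)\chi_{d_i}(n_i)}{n_i^{1/2+z/\log R}}M_{d_i}^4.\]
For $\nu=1$ this is a finite sum. Indeed, \eqref{lin} and \eqref{Msize} give
\begin{equation}\label{finite}
\Phi_d(z)=\sum_{n\le R^4}\beta_d(n)n^{-z/\log R},\qquad \beta_d(n)\ll R^2.
\end{equation}

\begin{lemma}\label{model}
The following hold uniformly for $|d|,|d'|\le\sqrt K$.
\begin{enumerate}
\item[(i)] On $\Re z=1$ we have $\Phi_d(z),\Phi_{d,d'}(z)\ll|z|^{O(1)}$. Here $d=d'$ is allowed.
\item[(ii)] For regular pairs and each fixed $z$ with $\Re z=1$, we have $\Phi_{d,d'}(z)=\Phi_d(z)\Phi_{d'}(z)+o(1)$.
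\item[(iii)] We have $\Phi_d(0)=\mathfrak m/2+o(1)$ for a constant $\mathfrak m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the smooth cutoff as Green and Tao \cite[Appendix D]{GT} treat sieve weights. By Fourier inversion there is a Schwartz function $\widetilde\phi$ with $\phi(x)=\int\widetilde\phi(t)e^{-(1+it)x}\,dt$. Then
\[P(x)=\int_{\mathbb R}\widetilde\phi(t)(1+it)^{-3/32}e^{-(1+it)x}\,dt.\]
Insert this in each of the four factors $M_d$, with variables $z_j=1+it_j$, and in each factor $M_{d'}$, with variables $z_j'$. This expresses $\Phi$ as an integral, against rapidly decreasing weights, of an Euler product $\prod_p\EST e^{w_p}$. The interchanges are justified by absolute convergence, because $\EST\lambda(p)=0$. When $\nu=1$ this remains true at $z=0$, because also $\EST\lambda(p^2)=0$.

To describe $w_p$, write $\lambda(p)=2\cos\vartheta_p$ and $x_p=\log p/\log R$, and put
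\[S(x)=e^{-zx}-\frac14\sum_{j=1}^4e^{-z_jx}.\]
Define $S_1$ in the same way using the $z'_j$, or put $S_1=0$ if $\nu=1$. Then
\[w_p=\sum_{j\ge1}\frac{2\cos j\vartheta_p}{jp^{j/2}}\big(\chi_d(p)^jS(jx_p)+\chi_{d'}(p)^jS_1(jx_p)\big).\]

Let $\Lambda$ be the largest modulus of the variables $z,z_j,z_j'$. Since $S(0)=0$, we have $S(x)\ll\min(1,\Lambda x)$, and likewise for $S_1$. The term $j=1$ has mean zero, so
\begin{equation}\label{small}
\EST e^{w_p}=1+O\big(p^{-1}\min(1,\Lambda x_p)\big).
\end{equation}
Next, $\EST(2\cos\vartheta_p)^2=1$ and $\EST\,2\cos2\vartheta_p=-1$. With $D(x)=\frac12(S(x)^2-S(2x))$, and $D_1$ defined similarly, this gives
\begin{equation}\label{large}
\EST e^{w_p}=1+\frac{\chi_d(p)^2D(x_p)+\chi_{d'}(p)^2D_1(x_p)+\chi_d\chi_{d'}(p)S(x_p)S_1(x_p)}p+O(p^{-3/2}).
\end{equation}
The numerator is $O(e^{-x_p})$, also in the case $\nu=1$, $z=0$. Using \eqref{small} for $p\le R$ and \eqref{large} for $p>R$, we find that the Euler product is $\ll\Lambda^{O(1)}$. This proves (i), and it allows us to pass to the limit under the integral.

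Now fix the variables, and let $\eta>0$. By \eqref{small}, the primes $p\le R^\eta$ contribute a factor $1+O_\Lambda(\eta)$. By \eqref{large}, the primes $p>R^{1/\eta}$ contribute $1+O(\eta)+o(1)$. In the range between, the $O(1/\eta)$ primes dividing $dd'$ may be ignored. For a regular pair the terms containing $\chi_d\chi_{d'}(p)$ sum to $o(1)$ there, by partial summation. Mertens' theorem now shows that the Euler product tends to
\[\exp\Big(\int_0^\infty D(x)\frac{dx}x\Big)\exp\Big(\int_0^\infty D_1(x)\frac{dx}x\Big),\]
uniformly in the discriminants. The limit factorises, which proves (ii).

For (iii) take $\nu=1$ and $z=0$. Then
\[D(x)=-\frac14\sum_je^{-z_jx}+\frac5{32}\sum_je^{-2z_jx}+\frac1{16}\sum_{i<j}e^{-(z_i+z_j)x}.\]
By Frullani's formula the limit of the Euler product is $2^{-5/8}\prod_jz_j^{3/32}\prod_{i<j}(z_i+z_j)^{-1/16}$. The powers $z_j^{3/32}$ cancel those coming from $P$. Write each $(z_i+z_j)^{-1/16}$ as a Gamma integral in a variable $x_{ij}=x_{ji}$. We obtain
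\[\Phi_d(0)\longrightarrow\frac{2^{-5/8}}{\Gamma(1/16)^6}\int_{(0,\infty)^6}\prod_{i=1}^4\phi\Big(\sum_{j\ne i}x_{ij}\Big)\prod_{i<j}x_{ij}^{-15/16}\,dx_{ij}=:\frac{\mathfrak m}2.\]
This is positive, since $\phi\ge0$ and $\phi(0)>0$.
\end{proof}

\subsection{Comparison with the model} Let $d_1,\dots,d_\nu$ have sign $\tau$. The root number of $f\otimes\chi_{d_i}$ is $(-1)^k\tau$. So the product of the $\nu$ twisted $L$-functions has root number $1$ if $\nu=1$ and $(-1)^k=\tau$, and for every $k$ if $\nu=2$. In these cases we apply the approximate functional equation \cite[Theorem 5.3]{IK} with the even entire function $G(z)=\int\phi(x)e^{zx}\,dx$. It gives
\begin{equation}\label{afe}
\prod_{i=1}^\nu L(1/2,f\otimes\chi_{d_i})=2\sum_{n_1,\dots,n_\nu}V_k(n_1\cdots n_\nu)\prod_{i=1}^\nu\frac{\lambda_f(n_i)\chi_{d_i}(n_i)}{\sqrt{n_i}},
\end{equation}
where, with $s=z/\log R$,
\[V_k(n)=\frac1{2\pi i}\int_{(1)}W_k(z)n^{-s}\frac{dz}z,\qquad W_k(z)=G(z)\prod_{i=1}^\nu\Big(\frac{|d_i|}{2\pi}\Big)^s\frac{\Gamma(k+s)}{\Gamma(k)}.\]
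Moving the contour to $\Re s=\pm B$ shows that $V_k(n)$ is negligible for $n>K^{8\nu/5}$, and that $V_k(n)-1$ is negligible for $n\le R^8$. On $\Re z=1$ we have $k^j\partial_k^jW_k(z)\ll_{j,B}|z|^{-B}$. This is because $K^{1/\log R}\ll1$ and, for $j\ge1$, the $j$th derivative in $k$ of $\log(\Gamma(k+s)/\Gamma(k))$ is $O_j(|s|k^{-j})$. In particular $k^j\partial_k^jV_k(n)\ll_j1$.

Take $\nu=1$ and multiply \eqref{afe} by $M_d^4$. After applying \eqref{lin}, only $r\le K^{8/5}R^4\le K^{7/4}$ matter. Lemma \ref{pet}(i), together with \eqref{KZ} and \eqref{finite}, gives
\[\E Z_d^2=2\Phi_d(0)+o(1)=\mathfrak m+o(1).\]

Take $\nu=2$, allowing $d=d'$, and multiply \eqref{afe} by $M_d^4M_{d'}^4$. The central values vanish when $(-1)^k\ne\tau$, so we may extend the sum defining $\E$ to all $k$. Only $r\le K^{16/5}R^8\le K^{7/2}$ matter, so Lemma \ref{pet}(iii) applies. The total weight of the forms with $(-1)^k=\tau$ is $(\frac12+o(1))\sum_kh(k/K)$. Hence
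\[\E Z_d^2Z_{d'}^2=\frac{4+o(1)}{\sum_kh(k/K)}\sum_kh(k/K)\,I_k+o(1),\qquad I_k=\frac1{2\pi i}\int_{(1)}W_k(z)\Phi_{d,d'}(z)\frac{dz}z.\]
By Lemma \ref{model}(i) we have $I_k\ll1$, and so $\E Z_d^4\ll1$. For a regular pair, parts (i) and (ii) allow us to replace $\Phi_{d,d'}$ by $\Phi_d\Phi_{d'}$ at a cost of $o(1)$. By \eqref{finite},
\[I_k=\sum_{n,n'\le R^4}\beta_d(n)\beta_{d'}(n')V_k(nn')+o(1)=\Phi_d(0)\Phi_{d'}(0)+o(1)=\frac{\mathfrak m^2}4+o(1).\]
Thus $\E Z_d^2Z_{d'}^2=\mathfrak m^2+o(1)$.

Finally, $M_d^2M_{d'}^2$ is a linear combination of the $\lambda_f(r)$ with $r\le R^4$, with coefficients $O(R^2)$. M\"obius inversion of \eqref{hecke} gives
\[c_g(|d|)\lambda_f(r)=\sum_{jm=r}\chi_d(j)j^{-1/2}c_g(|d|m^2).\]
For $d\ne d'$ we never have $|d|m^2=|d'|$. So $\E Z_dZ_{d'}$ is negligible by Lemma \ref{pet}(ii). \qed

\section{Proof of Theorem \ref{T1}}

\noindent We treat each sign $\tau$ separately. Let $\eta>0$ be small, and let $D$ be large in terms of $\eta$. Both are fixed as $K\to\infty$.

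\subsection{Coefficients that are not small} Cover $[D,32D]$ by $O(1/\eta)$ intervals $[D(1+\eta)^i,D(1+\eta)^{i+1}]$ with $i\ge0$. Each contains $\gg\eta D$ numbers $\tau d$ with $d\equiv1\pmod8$ fundamental. All pairs of these $d$ are regular, by Lemma \ref{reg}. By \eqref{cheb} and \eqref{Msize}, outside an event of probability $O(\eta^{-2}D^{-1})+o(1)$, every interval contains such a number with $|c_g(|d|)|\ge1/K$. By \eqref{unweight} this event contains at most $\frac\eps2\#\mathcal S_K$ forms of $\mathcal S_K$ if $D$ is large. From now on $g\in\mathcal S_K$ lies outside it.

For these $d$, \eqref{hecke} gives $c_g(4^j|d|)=c_g(|d|)B_j$, where $B_j$ does not depend on $d$. We have $B_0=1$ and $B_{j+1}=\lambda_f(2)B_j-B_{j-1}$ for $j\ge1$. Running the recurrence backwards shows that $\max(|B_j|,|B_{j+1}|)\ge3^{-j}$.

Given $x\in[4D,k]$, choose $j$ with $x/4^j\in[4D,16D)$. Using whichever of $j$ and $j+1$ gives the larger multiplier, we find
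\begin{equation}\label{dense}
n\in[x,(1+\eta)^2x]\qquad\text{with}\qquad|c_g(n)|\ge k^{-2}.
\end{equation}

\subsection{Counting the zeroes} Put
\[V(y)=\max_{t>0}\Big(\frac\kappa2\log t-2\pi ty\Big)=\frac\kappa2\Big(\log\frac\kappa{4\pi y}-1\Big).\]
For $1\le y\le\kappa/16\pi D$ we claim that
\[\max_x\log|g(x+iy)|=V(y)+O(\eta^2k).\]
The upper bound follows from \eqref{upper}. For the lower bound, use $\max_x|g(x+iy)|\ge|a(n)|e^{-2\pi ny}$, with $n$ given by \eqref{dense} at the point $\kappa/4\pi y$.

Let $\mathcal J(y)=\int_0^1\log|g(x+iy)|\,dx$. By Jensen's formula $\mathcal J$ is convex, with slope $-2\pi(m+N_g(y))$ almost everywhere. Here $m\le2D$ is the order of $g$ at infinity. Each term $\log|1-e(z-\rho)|$ exceeds its mean over $x$ by at most $e^{-2\pi|y-\Im\rho|}$. So \eqref{fact} gives, for $y\ge Y_0+1$,
\[\mathcal J(y)=\max_x\log|g(x+iy)|+O(E_g(y)).\]
The integral of $E_g-1$ over $[Y_0,\infty)$ is $O(k)$. Hence every interval of length $\eta^{-2}$ in our range contains a point at which $\mathcal J(y)=V(y)+O(\eta^2k)$.

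Let $\eta^{-3}\le Y\le\eta k/D$. Take one such point in $[Y,(1+\eta)Y]$ and one in $[(1+2\eta)Y,(1+3\eta)Y]$. The chord of $\mathcal J$ between them has slope $-(1+O(\eta))\kappa/2Y$. The same holds for a chord to the left of $Y$. By convexity, and since $m\le2\eta k/Y$,
\[N_g(Y)=(1+O(\eta))\frac k{4\pi Y}.\]

If also $Y\ge2\eta^{-3}$, this estimate applies at $Y/2$, and so
\[\int_{(1-\eta)Y}^{(1+\eta)Y}E_g(y)\,dy\ll\eta Y+N_g(Y/2)+ke^{-Y}\ll\eta Y+\frac kY.\]
Each half of the range of integration therefore contains a point $y$ with $E_g(y)\ll1+k/\eta Y^2\ll\eta k/Y$. Apply Proposition \ref{strip} at these two points. Since $N_g^*$ is monotonic, we obtain $N_g^*(Y)=(1+O(\eta))k/8\pi Y$. Taking $\eta$ small in terms of $\eps$ completes the proof. \qed

\section{Proof of Theorem \ref{T3}}

\noindent Again fix $\tau$. Let $\eta>0$ be small, and let the integer $J$ be large in terms of $\eta$. Let $\mathcal P$ consist of the first $2J$ primes $p\equiv1\pmod8$, and let $p_0$ be the largest of them. Put
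\[X=\frac K{C_1p_0^2Y},\]
where $C_1$ is a large absolute constant. By taking $c$ small we may assume that $X$ is as large as we wish in terms of $J$.

\subsection{Choosing the discriminants} Consider the integers $d\equiv5\pmod{16}$ with $X\le\tau d\le2X$. We call the $2J$ numbers $p^2d+3$, with $p\in\mathcal P$, the \emph{partners} of $d$. They have sign $\tau$ and are congruent to $8$ modulo $16$. The numbers $p^2|d|$ and $|p^2d+3|$ are consecutive admissible integers, and both are at most $3K/C_1Y\le\sqrt K$.

Each of $d$ and its partners is a fundamental discriminant unless it is divisible by the square of an odd prime. The sum of $\ell^{-2}$ over odd primes $\ell$ is less than $0.21$. So for $d$ itself, or for the partner belonging to a given $p$, this happens for a proportion at most $0.21+O_J(X^{-1/2})$ of the $d$. By Markov's inequality, more than $J$ partners fail for a proportion at most $0.42+O_J(X^{-1/2})$. Hence at least a third of the $d$ are fundamental and have a set $\mathcal E(d)$ of $J$ fundamental partners.

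Let $d_1,d_2$ be fundamental partners belonging to primes $p_1\ne p_2$. Their greatest common divisor divides $3(p_1^2-p_2^2)$, and the conductor of $\chi_{d_1}\chi_{d_2}$ is $|d_1d_2|/(d_1,d_2)^2$ or four times this. So the conductor is $O_J(X^2)$, and it determines $d$ up to $O_J(1)$ possibilities. By Lemma \ref{reg}, only $O_J(\sqrt X)$ values of $d$ have an irregular pair in $\mathcal E(d)$. Discarding them leaves a set $\mathcal D$ with $\#\mathcal D\ge X/50$. This set does not depend on $g$.

\subsection{Many discriminants are large} Call $d\in\mathcal D$ \emph{large} for $g$ if $Z_d^2\ge\mathfrak m/4$. In that case $|c_g(|d|)|\ge1/K$, by \eqref{Msize}.

By Lemma \ref{reg}, each $d\in\mathcal D$ forms an irregular pair with $O(\sqrt X)$ other elements of $\mathcal D$. So by \eqref{cheb}, Proposition \ref{moments} and Markov's inequality, outside an event of probability $O(\eta)$ we have
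\[\sum_{d\in\mathcal D}Z_d^2\ge\frac{\mathfrak m}2\#\mathcal D,\qquad\sum_{d\in\mathcal D}Z_d^4\le\eta^{-1}\#\mathcal D.\]
The large $d$ then contribute at least $\frac{\mathfrak m}4\#\mathcal D$ to the first sum. By the Cauchy--Schwarz inequality there are at least $\eta\mathfrak m^2\#\mathcal D/16$ of them.

\subsection{Most discriminants have partners of both signs} Call $d\in\mathcal D$ \emph{mixed} for $g$ if there are $d_+,d_-\in\mathcal E(d)$ with $c_g(|d_+|)\ge1/K$ and $c_g(|d_-|)\le-1/K$.

Fix $d$. Proposition \ref{moments} gives $\E(\sum_{d'\in\mathcal E(d)}Z_{d'})^2\ll J$ and $\E\sum_{d'\in\mathcal E(d)}Z_{d'}^4\ll J$. Together with \eqref{cheb}, this shows that outside an event of probability $O(J^{-1/4})$,
\[\sum_{d'\in\mathcal E(d)}Z_{d'}^2\ge\frac{\mathfrak mJ}2,\qquad\sum_{d'\in\mathcal E(d)}Z_{d'}^4\le J^{5/4},\qquad\Big|\sum_{d'\in\mathcal E(d)}Z_{d'}\Big|\le J^{3/4}.\]
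H\"older's inequality then gives
\[\sum|Z_{d'}|\ge\Big(\sum Z_{d'}^2\Big)^{3/2}\Big(\sum Z_{d'}^4\Big)^{-1/2}\gg J^{7/8}.\]
For large $J$ it follows that some $Z_{d'}$ exceeds $1/J$ and another is below $-1/J$. So $d$ is mixed, by \eqref{Msize}.

The expected number of $d\in\mathcal D$ that are not mixed is therefore $O(J^{-1/4}\#\mathcal D)$. If $J\ge\eta^{-8}$, then outside an event of probability $O(\eta)$ there are at most $\eta\mathfrak m^2\#\mathcal D/32$ of them.

\subsection{Completion of the proof} By Lemma \ref{pet}(i), the distribution of $\lambda_f(p)$ for a fixed prime $p$ tends to the Sato--Tate measure, which has no atoms. So with probability $1-o(1)$ we have $|\lambda_f(p)-\xi/\sqrt p|\ge1/K$ for all $p\in\mathcal P$ and $\xi\in\{0,\pm1\}$. By \eqref{hecke}, every large $d$ then satisfies $|c_g(p^2|d|)|\ge K^{-2}$ for all $p\in\mathcal P$.

The events excluded so far have total probability $O(\eta)$. By \eqref{unweight} they contain at most $\frac\eps2\#\mathcal S_K$ forms of $\mathcal S_K$ if $\eta$ is small. For any other $g\in\mathcal S_K$ with $(-1)^k=\tau$, there are $\gg\eta X$ discriminants that are both large and mixed.

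One point remains. We must control the sign of $c_g(p^2|d|)c_g(|p^2d+3|)$, and the first factor depends on $p$ through $\lambda_f(p)-\chi_d(p)/\sqrt p$. We therefore strengthen Section 9.3 as follows. For $d'=p^2d+3\in\mathcal E(d)$ put
\[\xi_{d'}=\lambda_f(p)-\chi_d(p)/\sqrt p,\qquad Z_{d'}^\sharp=\xi_{d'}Z_{d'},\]
so that $|\xi_{d'}|\le3$.

The argument at the end of Section 7.2 shows that $\E Z^\sharp_{d_1}Z^\sharp_{d_2}$ is negligible for $d_1\ne d_2$, because the extra factors only enlarge the range of $r$ to $p_0^2R^4$. Hence $\E(\sum Z^\sharp_{d'})^2\ll J$. Also, the Sato--Tate measure has bounded density, so $\mathbb P(|\xi_{d'}|<v)\ll v+o(1)$ for fixed $v>0$. By Markov's inequality and \eqref{cheb}, outside an event of probability $O(J^{-1/16})$ all of the following hold:
\[\sum Z_{d'}^2\ge\frac{\mathfrak mJ}2,\qquad\sum Z_{d'}^4\le J^{17/16},\qquad\#\{d':|\xi_{d'}|<J^{-3/16}\}\le J^{7/8},\qquad\Big|\sum Z^\sharp_{d'}\Big|\le J^{3/4}.\]
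By the Cauchy--Schwarz inequality, the $d'$ with $|\xi_{d'}|<J^{-3/16}$ contribute at most $J^{31/32}$ to the first sum. Applying H\"older's inequality to the remaining $d'$ gives
\[\sum|Z^\sharp_{d'}|\gg J^{-3/16}J^{3/2}J^{-17/32}=J^{25/32}.\]
This is much larger than $J^{3/4}$. So some $Z^\sharp_{d'}$ exceeds $1/J$ and another is below $-1/J$. Call $d$ \emph{strongly mixed} when this happens. As in Section 9.3, if $J\ge\eta^{-32}$, then outside a further event of probability $O(\eta)$ all but $\eta\mathfrak m^2\#\mathcal D/32$ of the $d\in\mathcal D$ are strongly mixed. We exclude this event too, decreasing $\eta$ if necessary.

Each remaining form has $\gg\eta X$ discriminants $d$ that are large and strongly mixed. By \eqref{hecke}, the sign of $c_g(p^2|d|)c_g(|d'|)$ is that of $c_g(|d|)Z^\sharp_{d'}$ whenever the latter is non-zero. So each such $d$ gives two pairs $(n,n+3)$ of consecutive admissible integers, with all four coefficients at least $K^{-2}$ in modulus. One pair has $c_g(n)c_g(n+3)>0$ and the other has $c_g(n)c_g(n+3)<0$. Different $d$ give different pairs, since the odd member of a pair determines $d$.

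For these pairs $X\le n\le3K/C_1Y$. With $C_1$ large this gives $n\le C_0^{-1}\sqrt{k/\log k}$ and
\[T=\kappa/n^2\ge200Y^2/K\ge200\log K,\]
and the corresponding bands lie above height $Y$. So Proposition \ref{local} applies with $r=3$. A pair with opposite signs gives a zero on $\Re z=0$ and zeroes within $e^{-Y^2/K}$ of $\Re z=\pm1/3$. A pair with equal signs gives a zero on $\Re z=-1/2$ and zeroes within $e^{-Y^2/K}$ of $\Re z=\pm1/6$. The bands are disjoint, so each of the six lines receives $\gg\eta X\gg_\eps K/Y$ zeroes. \qed

\end{document}
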